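\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{section}.\arabic{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ca}{\mathsf a}
\newcommand{\cb}{\mathsf b}
\newcommand{\ba}{\bar{\mathsf a}}
\newcommand{\bb}{\bar{\mathsf b}}
\newcommand{\ce}{\mathsf e}
\newcommand{\cf}{\mathsf f}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
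\title{A short proof of Miki's evaluation homomorphism\\
for $U_q(sl_{n+1,tor})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
(1) On a graded space with finite dimensional components, the quadratic and
Serre relations of the toroidal algebra $U_q(sl_{n+1,tor})$ $(n\ge2)$ are shown
to follow from its other relations, by $U_q(sl_2)$ theory.
(2) This yields a short proof of Miki's theorem on the homomorphisms from the
toroidal algebra into completed $U_q(\widehat{gl_{n+1}})$. No Serre relation
has to be computed, and the construction does not use a braid group action.
\end{abstract}

\section{Introduction}

The quantum toroidal algebra goes back to \cite{GKV} and \cite{VV}.
In \cite[Theorem~1]{M}, Miki found an affine analogue of Jimbo's evaluation map
\cite{J}. When the parameter is suitably tied to the central element, the
toroidal algebra maps to a completion of $U_q(\widehat{gl_{n+1}})$, and so acts
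on all its highest weight modules. (For integrable modules see also \cite{TU}.)
Miki's argument rests on a braid group action on currents, which was also
constructed in \cite{DK}. In \cite{FJM} a direct proof is given, and in
\cite{BM} it is adapted to superalgebras. The proof in \cite{FJM} is the
simplest one known to us and the closest to ours. It takes five families of
relations for fused currents from \cite{FJMM}, adds six more, and then checks
the toroidal relations type by type, including the quadratic and Serre
relations.

In this paper we replace most of that verification by one fact: an operator
between finite dimensional $U_q(sl_2)$ modules which raises weights and commutes
with the lowering generator is zero. In Sect.~III we use this fact and its
companions in weights $0$ and $-1$ to dispose of all the quadratic and Serre
relations. In Sect.~IV we check what is left, namely the action of the Cartan
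currents and the commutators $[E_i,F_j]$. The same fact gives the exchange
relations between fused and simple currents, and the quadratic relation of a
fused current with itself is never needed. The price is a standard separation
property of integrable modules, proved in Appendix~A. We obtain the theorem as
stated in \cite{M}, for both signs, with $C$ a central element and with the same
completion. The second part of \cite{M}, on level $0$ actions, is not discussed.

Several ingredients are borrowed. That integrability implies the Serre relations
is \cite[Proposition~B.1]{KMPY}; for loop presentations see \cite{CL} and
\cite{GT2}. The passage from zero modes to all modes is Levendorskii's argument
\cite{Le}, as reproduced in \cite{GT2}. In \cite[Appendix~A]{GT1} a separating
family of modules is used to show that a map respects the Serre relations.
Commuting a quadratic relator with the opposite generators is familiar from
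proofs of triangular decompositions \cite{H}. The fused currents, and the
statements (\ref{fuse}), (\ref{efkl}) and Lemma~\ref{lem:ex} about them, are
found in \cite{DK}, \cite{FJMM} and \cite{FJM}. What we add is the use of
$U_q(sl_2)$ theory for the quadratic and exchange relations, and the resulting
proof. All of these ingredients are proved below. The proof quotes only the basic
structure theory of $U_q(\widehat{sl_{n+1}})$ and of its integrable modules.

\section{Definition of algebras}

Our algebras are those of \cite{M}, written in a compressed notation.
The ground field is $\F=\Q(q)$. We take $n\ge2$ and put $N=n+1$, $\mu_0=q^N$,
$\delta(x)=\sum_{m\in\Z}x^m$ and $[X,Y]_s=XY-sYX$. The notation
\[
\br{X,Y}=s\quad\text{means}\quad XYX^{-1}=sY .
\]
The rational functions $\gamma^\pm_{ij}$, $g_b$, $G$ below, and their inverses,
are always expanded in nonnegative powers of their argument.

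Let $\mu=(\mu_0C^2)^{\pm1}$. Put $\kappa_{n0}=\kappa_{0n}^{-1}=\mu$, and
$\kappa_{ij}=1$ otherwise. With $(a_{ij})_{0\le i,j\le n}$ the Cartan matrix of
type $A_n^{(1)}$, put
\[
\gamma^\pm_{ij}(x)=\frac{1-q^{\pm a_{ij}}\kappa_{ij}^{\pm1}x}
{q^{\pm a_{ij}}-\kappa_{ij}^{\pm1}x}.
\]
The toroidal algebra $\U_\mu$ has invertible generators $C,D,k_i$ and generators
$E_{i,m},F_{i,m},h_{i,r}$ $(0\le i\le n,\ m\in\Z,\ r\ne0)$, collected into currents
\[
E_i(z)=\sum_m E_{i,m}z^{-m},\quad F_i(z)=\sum_m F_{i,m}z^{-m},\quad
\phi_i^\pm(z)=k_i^{\mp1}\exp\Bigl(\mp(q-q^{-1})\sum_{r>0}h_{i,\mp r}z^{\pm r}\Bigr).
\]
We divide the relations into two groups. The first is
\begin{gather}
C\text{ central},\quad DX(z)D^{-1}=X(z/q)\ \ (X=E_i,F_i,\phi_i^\pm),\quad
[\phi_i^\pm(z),\phi_j^\pm(w)]=0,\label{top}\\
\br{\phi_i^+(Cz),E_j(w)}=\gamma^+_{ij}(z/w),\qquad
\br{\phi_i^-(z),E_j(w)}=\gamma^-_{ij}(w/z),\label{pe}\\
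\br{\phi_i^+(z),F_j(w)}=\gamma^+_{ij}(z/w)^{-1},\qquad
\br{\phi_i^-(Cz),F_j(w)}=\gamma^-_{ij}(w/z)^{-1},\label{pf}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}
\bigl(\delta(Cw/z)\phi_i^-(z)-\delta(Cz/w)\phi_i^+(w)\bigr).\label{ef}
\end{gather}
The second, in which $X=E$ (upper sign) or $X=F$ (lower sign), is
\begin{gather}
\br{\phi_i^+(z),\phi_j^-(w)}=\gamma^+_{ij}(z/Cw)/\gamma^+_{ij}(Cz/w),\label{pp}\\
(\kappa_{ij}z-q^{\pm a_{ij}}w)X_i(z)X_j(w)
-(q^{\pm a_{ij}}\kappa_{ij}z-w)X_j(w)X_i(z)=0,\label{quad}\\
[X_i(z),X_j(w)]=0\qquad(a_{ij}=0),\label{s0}\\
[X_i(z_1),[X_i(z_2),X_j(w)]_{q^{-1}}]_q+(z_1\leftrightarrow z_2)=0
\qquad(a_{ij}=-1).\label{s1}
\end{gather}
The same presentation with indices $1\le i,j\le n$ defines
$U=U_q(\widehat{sl_{N}})$.

For $b=0,\pm1$ let $g_b(x)=(1-x)/(q^{-b}-q^bx)$, and write $g_\pm=g_{\pm1}$,
$G=g_+g_-$. Then $g_0=1$ and
\begin{gather}
g_-(x)^{-1}-g_+(1/x)^{-1}=(q-q^{-1})\delta(x),\qquad g_+(x)g_-(q^2x)=1,\label{g}\\
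\gamma_{ii}^\pm=g_\mp/g_\pm,\qquad
\gamma_{ij}^\pm(x)=g_\pm\bigl((\kappa_{ij}/q)^{\pm1}x\bigr)
=g_\mp\bigl((q\kappa_{ij})^{\pm1}x\bigr)^{-1}\quad(a_{ij}=-1).\label{gam}
\end{gather}
The algebra $\A=U_q(\widehat{gl_N})$ \cite{DF} is generated by $C^{\pm1}$,
$D^{\pm1}$ and the coefficients of $E_i(z)$, $F_i(z)$ $(1\le i\le n)$ and of
\[
\psi_k^\pm(z)=t_k^{\mp1}\exp\Bigl(\mp(q-q^{-1})\sum_{r>0}a_{k,\mp r}z^{\pm r}\Bigr)
\qquad(1\le k\le N).
\]
We use the rescaled currents
\[
e_i(z)=E_i(q^iz),\qquad f_i(z)=F_i(q^iz),\qquad
\vp_i^\pm(z)=\phi_i^\pm(q^iz)=\psi_i^\pm(z)/\psi_{i+1}^\pm(z).
\]
The relations of $\A$ are (\ref{top}) with $\psi$ in place of $\phi$,
(\ref{ef}), (\ref{quad})--(\ref{s1}) and, with
$b_{kj}=\delta_{kj}-\delta_{k,j+1}$,
\begin{gather}
\br{\psi_k^+(Cz),e_j(w)}=g_{-b_{kj}}(z/w),\qquad
\br{\psi_k^-(z),e_j(w)}=g_{b_{kj}}(w/z),\label{se}\\
\br{\psi_k^+(z),f_j(w)}=g_{-b_{kj}}(z/w)^{-1},\qquad
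\br{\psi_k^-(Cz),f_j(w)}=g_{b_{kj}}(w/z)^{-1},\label{sf}\\
\br{\psi_k^+(z),\psi_l^-(w)}=
\begin{cases}
G(Cz/w)&(k<l),\\ g_+(Cz/w)\,g_-(z/Cw)&(k=l),\\ G(z/Cw)&(k>l).
\end{cases}\label{ss}
\end{gather}

Two involutive anti-automorphisms of $\A$ will be used. The first is
$\Q$-linear and the second is $\F$-linear:
\begin{align*}
\omega:\ &q\mapsto q^{-1},\ \ C\mapsto C^{-1},\ \ D\mapsto D^{-1},\ \
E_i(z)\leftrightarrow F_i(1/z),\ \ \psi_k^\pm(z)\mapsto\psi_k^\mp(1/z);\\
\eta:\ &C\mapsto C,\ \ D\mapsto D,\ \ E_i(z)\mapsto E_i(1/z),\ \
F_i(z)\mapsto F_i(1/z),\ \ \phi_i^\pm(z)\mapsto\phi_i^\mp(C/z),\\
&\psi_N^\pm(z)\mapsto\psi_N^\mp(C/\mu_0^2z).
\end{align*}
Both are read off from the relations. For $\eta$ one regards $\A$ as generated
by $U$ and $\psi_N^\pm(z)$, and uses the second identity in (\ref{g}).
The first line of the definition of $\eta$, taken for $0\le i\le n$, also gives
an anti-isomorphism $\eta:\U_\mu\to\U_{\mu^{-1}}$.

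\section{Reduction of the toroidal relations}

\subsection{Completion and integrable modules}

Let $\A_d=\{x\in\A\mid DxD^{-1}=q^dx\}$. As in \cite{M}, $\hA$ is the completion
of $\A$ with respect to the subspaces
$\A_{(l)}=\sum_{r,s\ge l}\A_{-r}\A\A_s$ $(l\ge0)$, and $\hat U$ is defined in the
same way. An element of the closure of some $\A_d$ (or $U_d$) is called
homogeneous. Since $\omega$ and $\eta$ preserve each $\A_{(l)}$, they extend to
$\hA$.

Replace the generators $a_{k,r}$ by the $h_{i,r}$ and
$p_r=\sum_kq^{2kr}a_{k,r}$. By (\ref{g}) the $p_r$ commute with the currents of
$U$, and the logarithm of (\ref{ss}) gives
\[
[p_r,p_{-s}]=\delta_{rs}\,c_r(\mu_0^{2r}C^r-C^{-r}),\qquad
c_r\in\F^\times\quad(r,s>0).
\]
This is the usual description of $\A$ as $U$ with $t_N^{\pm1}$ and a Heisenberg
algebra adjoined.

Let $\lambda=(\lambda_1,\dots,\lambda_N,\ell,d_0)\in\Z^{N+2}$ be such that
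$m_i=\lambda_i-\lambda_{i+1}$ $(1\le i\le n)$ and
$m_0=\ell-\lambda_1+\lambda_N$ are nonnegative. Let $V(\lambda)$ be the tensor
product of the irreducible $U$ module of highest weight $\sum m_i\Lambda_i$ and
the Fock space $\F[p_{-1},p_{-2},\dots]$, where $t_k,C,D$ act on the highest
weight vector $v_\lambda$ by $q^{\lambda_k},q^\ell,q^{d_0}$. It is an irreducible
$\A$ module. The eigenspace on which $D=q^d$ vanishes for $d>d_0$, so $\hA$ acts.
Each such eigenspace is finite dimensional, because its weights have finite
multiplicities, are bounded above, and are permuted by the finite Weyl group.

\begin{lem}\label{lem:sep}
A homogeneous element of $\hA$, or of $\hat U$, which acts as zero on every
$V(\lambda)$ is zero.
\end{lem}

The proof is given in Appendix A.

\subsection{Relations implied by $U_q(sl_2)$ theory}

In this subsection $V=\bigoplus_{d\in\Z}V_d$ is any graded space with
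$\dim V_d<\infty$, on which $D|_{V_d}=q^d$ and $C$ is a nonzero scalar.

\begin{lem}\label{lem:sl2}
Fix $i$, and let $E_i(z),F_i(z),\phi_i^\pm(z)$ act on $V$ and satisfy
(\ref{top})--(\ref{ef}) with $j=i$. Let $Y$ be a series of homogeneous operators
on $V$ such that $[Y,F_{i,0}]=0$ and $\br{k_i,Y}=q^m$.

(1) If $m>0$, then $Y=0$.

(2) Suppose that $Y=Y(w)$ and $[h_{i,r},Y(w)]\in\F\,w^rY(w)$ for all $r$.
If $m=0$ (resp.\ $m=-1$), then (\ref{s0}) (resp.\ (\ref{s1})) holds with
$E_i$, $Y$ in place of $X_i$, $X_j$.
\end{lem}

\begin{proof}
The operators $E_{i,0},F_{i,0},k_i$ make each $V_d$ a $U_q(sl_2)$ module. So
$\mathrm{Hom}(V_d,V_{d'})$ is a finite dimensional module under the adjoint
action
\[
E_{i,0}\cdot y=E_{i,0}y-k_iyk_i^{-1}E_{i,0},\qquad
F_{i,0}\cdot y=[F_{i,0},y]k_i,\qquad k_i\cdot y=k_iyk_i^{-1}.
\]
In such a module, a vector of weight $m$ killed by $F_{i,0}$ is zero if $m>0$,
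and is killed by $E_{i,0}^{1-m}$ if $m\le0$. This proves (1), and proves (2) for
the zero mode of $E_i$.

Let $m=-1$, and let $R(s,t)=R(t,s)$ be the coefficient of $z_1^{-s}z_2^{-t}$ in
(\ref{s1}). We have just seen that $R(0,0)=0$. By (\ref{pe}),
$[h_{i,r},E_{i,s}]=\xi_rE_{i,r+s}$ with $\xi_r\ne0$, whence
\[
[h_{i,r},R(s,t)]\in\xi_r\bigl(R(s+r,t)+R(s,t+r)\bigr)+\F\,w^rR(s,t).
\]
Taking $s=t=0$ gives $R(r,0)=0$ for all $r$. Taking $t=0$ then gives $R(s,r)=0$.
For $m=0$ it suffices to commute $[E_{i,0},Y(w)]=0$ once with $h_{i,r}$.
\end{proof}

\begin{pro}\label{pro:red}
Currents $E_i(z),F_i(z),\phi^\pm_i(z)$ $(0\le i\le n)$ on $V$ which satisfy
(\ref{top})--(\ref{ef}) also satisfy (\ref{pp})--(\ref{s1}).
\end{pro}

\begin{proof}
Conjugation by $\phi_i^+(z)$ multiplies $[E_j(w),F_j(u)]$ by
$\gamma^+_{ij}(z/Cw)/\gamma^+_{ij}(z/u)$. The term $\delta(Cw/u)\phi_j^+(u)$ is
changed neither by the conjugation nor by this factor. Comparing the terms with
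$\delta(Cu/w)$ gives (\ref{pp}).

Let $Y$ be the left hand side of (\ref{quad}) for $X=E$. By (\ref{ef}),
\begin{equation}
[E_i(z),F_{i,0}]=\bigl(\phi_i^-(z)-\phi_i^+(Cz)\bigr)/(q-q^{-1}).\label{zero}
\end{equation}
With denominators cleared, (\ref{pe}) says that $Y$ becomes zero when $E_i(z)$ is
replaced by $\phi_i^-(z)$ or by $\phi_i^+(Cz)$. If $j\ne i$, then $E_j(w)$
commutes with $F_{i,0}$, and if $j=i$, then $Y$ is symmetric in $z$ and $w$.
In either case $[Y,F_{i,0}]=0$. The weight of $Y$ is $2+a_{ij}>0$, so $Y=0$ by
Lemma~\ref{lem:sl2}~(1). Lemma~\ref{lem:sl2}~(2), applied to $E_j(w)$, gives
(\ref{s0}) and (\ref{s1}) for $X=E$.

For $X=F$ the argument is the same, with the triple $(F_{i,0},E_{i,0},k_i^{-1})$,
the relation (\ref{pf}), and
$[E_{i,0},F_i(z)]=(\phi_i^-(Cz)-\phi_i^+(z))/(q-q^{-1})$.
\end{proof}

\section{The homomorphisms $\U_{(\mu_0C^2)^{\pm1}}\to\hA$}

We compute on an arbitrary $V(\lambda)$. By Lemma~\ref{lem:sep} the resulting
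identities hold in $\hA$, so $\omega$ may be applied to them. All products below
are well defined: a power series in $z/u$ only multiplies expressions in which,
on each vector and for each coefficient in any third variable, the powers of $z$
are bounded below. The symbol $\oint\frac{du}{u}$ stands for the constant term
in $u$.

\subsection{Fused currents}

For $1\le k<l\le N$ consider
\[
P=\prod_{i=k}^{l-2}(1-z_{i+1}/z_i)\cdot e_k(z_k)e_{k+1}(z_{k+1})\cdots e_{l-1}(z_{l-1}).
\]
By (\ref{quad}), $(1-u/z)e_i(z)e_{i+1}(u)=(q^{-1}-qu/z)e_{i+1}(u)e_i(z)$. With
(\ref{s0}), this allows any one current in $P$ to be moved to the right end.
Thus on each vector the powers of every $z_i$ are bounded below, and we may set
all $z_i$ equal to $z$. Call the result $e_{kl}(z)$. In particular
$e_{k,k+1}=e_k$.

Let $k<m<l$. Setting $z_i=z$ for $i<m$ and $z_i=u$ for $i\ge m$ gives
\[
P=(1-u/z)e_{km}(z)e_{ml}(u)=(q^{-1}-qu/z)e_{ml}(u)e_{km}(z).
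\]
Multiply the first expression by $\sum_{r\ge0}(u/z)^r$ and the second by
$\sum_{r>0}(z/u)^r$, and add. With the notation
$\{X(z),Y(u)\}=X(z)Y(u)-g_-(z/u)^{-1}Y(u)X(z)$, the result is
\begin{equation}
\{e_{km}(z),e_{ml}(u)\}=\delta(u/z)\,e_{kl}(z).\label{fuse}
\end{equation}
In particular
\begin{equation}
e_{kl}(z)=\oint\frac{du}{u}\{e_k(z),e_{k+1,l}(u)\}.\label{rec}
\end{equation}
This recursion converges in $\hat U$. It defines the coefficients of $e_{kl}(z)$
as homogeneous elements independent of $\lambda$.

Put $f_{kl}(z)=\omega(e_{kl}(1/z))$ and $\vp_{kl}^\pm=\psi_k^\pm/\psi_l^\pm$.
Applying $\omega$ to (\ref{fuse}) gives
\begin{equation}
f_{ml}(v)f_{km}(w)-g_+(v/w)^{-1}f_{km}(w)f_{ml}(v)=\delta(v/w)f_{kl}(w).\label{ffuse}
\end{equation}
Conjugation by $\psi_p^\pm$ multiplies $e_{kl}$ (resp.\ $f_{kl}$) by the product
over $k\le j<l$ of the factors in (\ref{se}) (resp.\ (\ref{sf})). For example,
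$\br{\psi_p^-(z),e_{kl}(w)}$ is $g_+(w/z)$, $G(w/z)$, $g_-(w/z)$ for $p=k$,
$k<p<l$, $p=l$, and is $1$ otherwise. All conjugation factors of fused currents
below come from this rule.

\begin{lem}\label{lem:ef}
For $k<l$,
\begin{equation}
[e_{kl}(z),f_{kl}(w)]=
\bigl(\delta(Cw/z)\vp_{kl}^-(z)-\delta(Cz/w)\vp_{kl}^+(w)\bigr)/(q-q^{-1}),\label{efkl}
\end{equation}
and for $k<m<l$,
\begin{equation}
\begin{aligned}
{}[e_{kl}(z),f_{km}(w)]&=-\delta(Cw/z)\,e_{ml}(z)\vp_{km}^-(z),\\
{}[e_{kl}(z),f_{ml}(w)]&=\delta(Cz/w)\,\vp_{ml}^+(w)e_{km}(z).
\end{aligned}\label{mix}
\end{equation}
\end{lem}

\begin{proof}
We use induction on $l-k$, the case $l=k+1$ being (\ref{ef}). Write
$\ca,\ba,\alpha^\pm$ for $e_{km},f_{km},\vp^\pm_{km}$, and $\cb,\bb,\beta^\pm$
for $e_{ml},f_{ml},\vp_{ml}^\pm$. Then $\ca$ commutes with $\bb$, and $\cb$
with $\ba$. When $\alpha^\pm$ passes $\cb$, or $\beta^\pm$ passes $\ca$, only
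$\psi_m^\pm$ contributes. So (\ref{se}) and (\ref{g}) give
\begin{equation}
\begin{aligned}
\{\alpha^+(Cz),\cb(u)\}&=0,&
\{\alpha^-(z),\cb(u)\}&=-(q-q^{-1})\delta(u/z)\,\cb(z)\alpha^-(z),\\
\{\ca(z),\beta^-(u)\}&=0,&
\{\ca(z),\beta^+(Cu)\}&=-(q-q^{-1})\delta(u/z)\,\beta^+(Cz)\ca(z),
\end{aligned}\label{four}
\end{equation}
where all four braces are formed with $g_-(z/u)^{-1}$. Now commute (\ref{fuse})
with $\ba(w)$ or $\bb(w)$. The induction hypothesis and (\ref{four}) give
(\ref{mix}).

Next commute $e_{kl}(z)$ with (\ref{ffuse}), using (\ref{mix}). Since
$\br{\beta^+(v),\ba(w)}=g_+(v/w)^{-1}$ and $\br{\alpha^-(Cw),\bb(v)}=g_+(v/w)$,
the factor $g_+(v/w)^{-1}$ is absorbed, and
\[
\delta(v/w)[e_{kl}(z),f_{kl}(w)]
=\delta(Cz/v)\,\beta^+(v)[\ca(z),\ba(w)]+\delta(Cw/z)\,[\cb(z),\bb(v)]\alpha^-(z).
\]
Insert the induction hypothesis. The two terms containing
$\beta^+(v)\alpha^-(z)$ cancel, and the other two are $\delta(v/w)$ times the
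right hand side of (\ref{efkl}).
\end{proof}

From now on $\ce=e_{1N}$ and $\cf=f_{1N}$.

\begin{lem}\label{lem:ex}
We have $[\ce(z),e_j(w)]=0$ for $1<j<n$, and
\[
e_1(w)\ce(z)=g_+(w/z)^{-1}\ce(z)e_1(w),\qquad
\ce(z)e_n(w)=g_+(z/w)^{-1}e_n(w)\ce(z).
\]
\end{lem}

\begin{proof}
Let $1<j<n$. The current $e_{1j}$ commutes with $F_{j,0}$ and with $e_{j+1,N}$.
So (\ref{fuse}), (\ref{mix}) and (\ref{four}) give
\[
\delta(u/z)[\ce(z),F_{j,0}]=\{e_{1j}(z),[e_{jN}(u),F_{j,0}]\}
=-e_{j+1,N}(u)\{e_{1j}(z),\vp_j^-(u)\}=0 .
\]
As $\vp_j^\pm$ commutes with $\ce$, Lemma~\ref{lem:sl2}~(2) applies with $m=0$.

For $j=1,n$, let $Y_j$ be the left hand side minus the right hand side of the
relation involving $e_j$. Then $\br{k_j,Y_j}=q^3$, so by Lemma~\ref{lem:sl2}~(1)
it suffices to show $[Y_j,F_{j,0}]=0$. This commutator has two contributions,
one from $e_j(w)$ by (\ref{zero}) and one from $\ce(z)$ by (\ref{mix}). The
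factors needed to collect them are
\[
\begin{array}{lll}
\br{\vp_1^+(Cw),\ce(z)}=g_+(\frac wz)^{-1},&
\br{\vp_1^-(w),\ce(z)}=g_-(\frac zw)^{-1},&
\br{\vp_1^-(z),e_1(w)}=\frac{g_+}{g_-}(\frac wz),\\[4pt]
\br{\vp_n^+(Cw),\ce(z)}=g_-(\frac wz),&
\br{\vp_n^-(w),\ce(z)}=g_+(\frac zw),&
\br{\vp_n^+(Cz),e_n(w)}=\frac{g_-}{g_+}(\frac zw).
\end{array}
\]
In the first contribution $\vp_1^+$ (resp.\ $\vp_n^-$) drops out, and (\ref{g})
applies to the other Cartan current. We obtain
\begin{align*}
[Y_1,F_{1,0}]&=\delta(w/z)\,\ce(z)\vp_1^-(z)-\{e_1(w),e_{2N}(z)\}\,\vp_1^-(z),\\
[Y_n,F_{n,0}]&=-\delta(w/z)\,\vp_n^+(Cz)\ce(z)+\vp_n^+(Cz)\,\{e_{1n}(z),e_n(w)\}.
\end{align*}
Both vanish by (\ref{fuse}).
\end{proof}

\subsection{Construction of the homomorphisms}

Define currents in $\hat U$ by
\begin{equation}
\begin{aligned}
\tilde E_0^-(z)&=\vp_{1N}^+(Cz)^{-1}\cf(Cz),&
\tilde E_0^+(z)&=\eta\bigl(\tilde E_0^-(1/z)\bigr),\\
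\tilde F_0^-(z)&=\ce(Cz)\,\vp_{1N}^-(Cz)^{-1},&
\tilde F_0^+(z)&=\eta\bigl(\tilde F_0^-(1/z)\bigr),\\
\tilde\phi_0^{\pm,-}(z)&=\vp_{1N}^\pm(z)^{-1},&
\tilde\phi_0^{\pm,+}(z)&=\eta\bigl(\tilde\phi_0^{\mp,-}(C/z)\bigr).
\end{aligned}\label{tilde}
\end{equation}
In subsection \ref{sub:br} we check that these are the currents so denoted in
\cite{M}.

\begin{thm}[Miki]\label{thm}
Let $\e=\pm1$ and $\mu_\e=\mu_0(\mu_0C)^\e$. There is an algebra homomorphism
$\ev_\e:\U_{(\mu_0C^2)^\e}\to\hA$ which sends $C$, $D$ and $E_i(z)$, $F_i(z)$,
$\phi_i^\pm(z)$ $(1\le i\le n)$ to the elements of the same name, and
\begin{align*}
E_0(z)&\mapsto\psi_N^+(z/\mu_\e)^\e\,\tilde E_0^\e(z)\,\psi_N^-(Cz/\mu_\e)^{-\e},\\
F_0(z)&\mapsto\psi_N^+(Cz/\mu_\e)^{-\e}\,\tilde F_0^\e(z)\,\psi_N^-(z/\mu_\e)^{\e},\\
\phi_0^\pm(z)&\mapsto\tilde\phi_0^{\pm,\e}(z)\,
\psi_N^\pm(z/C\mu_\e)^\e\,\psi_N^\pm(Cz/\mu_\e)^{-\e}.
\end{align*}
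\end{thm}

\begin{proof}
On generators $\ev_+=\eta\circ\ev_-\circ\eta$, so it suffices to treat $\e=-1$.
Then $\mu=(\mu_0C^2)^{-1}$, and the images of the currents of index $0$ are
\begin{gather*}
E_0(z)=\psi_1^+(Cz)^{-1}\cf(Cz)\psi_N^-(C^2z),\qquad
F_0(z)=\psi_N^+(C^2z)\ce(Cz)\psi_1^-(Cz)^{-1},\\
\phi_0^\pm(z)=\psi_N^\pm(C^2z)/\psi_1^\pm(z).
\end{gather*}
Their coefficients are homogeneous elements of $\hA$, and (\ref{top}) is clear.
By Lemma~\ref{lem:sep} and Proposition~\ref{pro:red}, only
(\ref{pe})--(\ref{ef}) have to be verified. The map $\omega$ exchanges $E_0(z)$
with $F_0(1/z)$, $\phi_0^\pm(z)$ with $\phi_0^\mp(1/z)$, and $\gamma^+_{ij}$ with
$\gamma^-_{ij}$. This leaves three checks.

\smallskip
(i) \emph{The relation (\ref{pf}).} With $x=w/z$ and $y=z/C^2w$ we have
\[
\begin{array}{l|ccc}
&k=1&1<k<N&k=N\\ \hline
\br{\psi_k^+(z),\ce(Cw)}&g_-(y)&G(y)&g_+(y)\\
\br{\psi_k^+(z),\psi_1^-(Cw)}&g_+(C^2y)g_-(y)&G(y)&G(y)\\ \hline
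\br{\psi_k^-(Cz),\ce(Cw)}&g_+(x)&G(x)&g_-(x)\\
\br{\psi_N^+(C^2w),\psi_k^-(Cz)}&G(x)&G(x)&g_+(C^2x)g_-(x)
\end{array}
\]
The first row divided by the second is $\br{\psi_k^+(z),F_0(w)}$, and the third
divided by the fourth is $\br{\psi_k^-(Cz),F_0(w)}$. Thus (\ref{sf}) also holds
for $j=0$ and $0\le k\le n$, if we put $f_0=F_0$ and
$\psi_0^\pm(z)=\psi_N^\pm(C^2z)$. Now
$\phi_i^\pm(q^iz)=\psi_i^\pm(z)/\psi_{i+1}^\pm(z)$ for all $0\le i\le n$, and
(\ref{pf}) follows from (\ref{gam}) on taking quotients. The value of $\mu$,
through $q^nC^2=1/q\mu$, enters only for $\{i,j\}=\{0,n\}$:
\begin{align*}
\br{\phi_n^+(z),F_0(w)}&=g_-(q\mu z/w),&
\br{\phi_0^+(z),F_n(w)}&=g_+(z/q\mu w)^{-1},\\
\br{\phi_n^-(Cz),F_0(w)}&=g_+(w/q\mu z),&
\br{\phi_0^-(Cz),F_n(w)}&=g_-(q\mu w/z)^{-1}.
\end{align*}

(ii) \emph{The relation $[E_j,F_0]=0$ for $1\le j\le n$.} The outer factors of
$F_0(z/C)$ commute with $e_j(w)$, except that
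\[
\br{\psi_1^-(z),e_1(w)}=g_+(w/z),\qquad\br{\psi_N^+(Cz),e_n(w)}=g_+(z/w).
\]
So this relation is exactly Lemma~\ref{lem:ex}.

\smallskip
(iii) \emph{The relation (\ref{ef}) for $i=j=0$.} In $E_0(z/C)F_0(w/C)$ move
$\psi_N^+(Cw)$ to the left and $\psi_N^-(Cz)$ to the right. Passing $\cf(z)$ and
$\ce(w)$ produces $g_+(Cw/z)g_-(w/Cz)$, and passing each other produces the
inverse, by (\ref{ss}). The same cancellation, with $z$ and $w$ exchanged, occurs
for $\psi_1^+(z)^{-1}$ and $\psi_1^-(w)^{-1}$ in $F_0(w/C)E_0(z/C)$. Hence
\begin{align*}
[E_0(z/C),F_0(w/C)]
&=\frac{\psi_N^+(Cw)}{\psi_1^+(z)}\,[\cf(z),\ce(w)]\,\frac{\psi_N^-(Cz)}{\psi_1^-(w)}\\
&=\bigl(\delta(Cw/z)\phi_0^-(z/C)-\delta(Cz/w)\phi_0^+(w/C)\bigr)/(q-q^{-1}),
\end{align*}
where the last step is (\ref{efkl}).
\end{proof}

Since $\hA$ acts on every highest weight module, integrable or not, we also
recover the corollary in \cite{M}.

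\begin{cor}
If $C$ acts on a highest weight $\A$ module by $C_0\in\F^\times$, then
$\ev_{\pm}$ make it a module over the toroidal algebras with parameter
$\mu=(\mu_0C_0^2)^{\pm1}$.
\end{cor}

\subsection{Comparison with the braid group formulas}\label{sub:br}

This subsection only translates notation. In \cite{M} the currents in
Theorem~\ref{thm} are written as
\begin{equation}
\tilde X_0^\e(z)=-T_n^\e\cdots T_1^\e X_1(q^\e z)\quad(X=E,F),\qquad
\tilde\phi_0^{\pm,\e}(z)=T_n^\e\cdots T_1^\e\phi_1^\pm(q^\e z).\label{braid}
\end{equation}
Here $T_i$ is a continuous automorphism of $\hat U$ prescribed on generators. Its
existence is needed to give (\ref{braid}) a meaning, and for nothing else. The
prescription commutes with $\omega$ and fixes $C$, $D$ and the currents of index
$j<i-1$. For $j=i-1$ it reads, in our notation,
\begin{align*}
T_ie_i(z)&=-f_i(z/Cq^2)\vp_i^-(z/q^2)^{-1},&
T_i\vp_i^\pm(z)&=\vp_i^\pm(z/q^2)^{-1},\\
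T_ie_j(z)&=\oint\frac{du}{u}\bigl(e_i(u)e_j(z)-g_+(u/z)e_j(z)e_i(u)\bigr),&
T_i\vp_j^\pm(z)&=\vp_j^\pm(z)\vp_i^\pm(z/q^2).
\end{align*}
By (\ref{rec}), $S_i=\eta T_i\eta$ therefore satisfies
\begin{align*}
S_ie_i(z)&=-\vp_i^+(Cq^2z)^{-1}f_i(Cq^2z),&
S_i\vp_i^\pm(z)&=\vp_i^\pm(q^2z)^{-1},\\
S_ie_{i-1}(z)&=e_{i-1,i+1}(z),&
S_i\vp_{i-1}^\pm(z)&=\vp_{i-1,i+1}^\pm(z).
\end{align*}
The map $S_iT_i$ fixes all currents of index $\le i$. Up to $\omega$, the only
case that is not immediate is
\[
S_iT_ie_{i-1}(z)=\oint\frac{du}{u}\,\vp_i^+(u)^{-1}[e_{i-1,i+1}(z),f_i(u)]=e_{i-1}(z),
\]
which follows from (\ref{mix}). Conjugating by $\eta$, we see that $T_iS_i$ fixes
these currents too. So $T_i^{-1}$ may be replaced by $S_i$ in (\ref{braid}).

By (\ref{rec}) and continuity, $S_ie_{1i}=e_{1,i+1}$ for $i\ge2$. Hence
$S_n\cdots S_2$ sends $e_1,f_1,\vp_1^\pm$ to $\ce,\cf,\vp^\pm_{1N}$. Apply this to
\[
-S_1E_1(z/q)=\vp_1^+(Cz)^{-1}f_1(Cz),\qquad S_1\phi_1^\pm(z/q)=\vp_1^\pm(z)^{-1},
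\]
and use $\omega$ for $F_1$. It follows that (\ref{braid}) agrees with
(\ref{tilde}) for $\e=-1$. Applying $\eta$ gives the case $\e=1$.

\section*{Appendix A.\quad Proof of Lemma \ref{lem:sep}}

We use the following standard facts. The algebra $U$ has a Chevalley
presentation \cite{D}, \cite{B}, in which the raising generators have degree $0$,
except for that of index $0$, which has degree $1$. Multiplication
$U^-\otimes U^0\otimes U^+\to U$ is bijective \cite[3.2]{L}. As a $U^-$ module,
the irreducible module of dominant highest weight $\sum m_i\Lambda_i$ is
$U^-/\sum_iU^-y_i^{m_i+1}$, where the $y_i$ are the lowering generators
\cite[6.2.3]{L}.

Thus $\A=\A^-\otimes\A^0\otimes\A^+$, where
$\A^\pm=U^\pm\otimes\F[p_{\pm1},p_{\pm2},\dots]$ and $\A^0$ is the Laurent
polynomial ring in $t_1,\dots,t_N,C,D$. Grade $\A^\pm$ by the affine root
lattice, giving $p_r$ the weight $r$ times the null root. The weight spaces
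$\A^+_\nu$ and $\A^-_{-\nu}$ have the same finite dimension.

The left ideal $J_l=\bigoplus_{\deg\nu\ge l}\A^-\A^0\A^+_\nu$ contains $\A_s$ for
$s\ge l$, and so contains $\A_{(l)}$. Conversely,
$\A_d\cap J_{l+|d|}\subset\A_{(l)}$. Hence a homogeneous $x\in\hA$ is uniquely a
series $\sum_\nu x_\nu$ with $x_\nu\in\A^-\A^0\A^+_\nu$, having finitely many
terms for each value of $\deg\nu$. The same description holds for $\hat U$, whose
homogeneous parts therefore embed in $\hA$.

Suppose that $x\ne0$ acts as zero on every $V(\lambda)$. Choose $\nu$ of least
height with $x_\nu\ne0$, and write $x_\nu=\sum_{a,b}u_a^-H_{ab}u_b^+$. Here the
$u_a^-\in\A^-$ are finitely many linearly independent weight vectors,
$H_{ab}\in\A^0$, and $(u_b^+)$ is a basis of $\A^+_\nu$. On the weight space
$W=\A^-_{-\nu}v_\lambda$, the element $x$ acts as $x_\nu$.

Take $\lambda$ with all $m_i$ larger than the heights of $\nu$ and of the
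$u_a^-$. Then the $u_a^-v_\lambda$ are linearly independent, and
$\dim W=\dim\A^+_\nu$. Since $V(\lambda)$ is irreducible, no nonzero vector of
$W$ is killed by $\A^+_\nu$. So there are $w_b\in W$ with
$u^+_{b'}w_b=\delta_{bb'}v_\lambda$, and
\[
0=xw_b=\sum_aH_{ab}(q^{\lambda_1},\dots,q^{\lambda_N},q^\ell,q^{d_0})\,u_a^-v_\lambda .
\]
Each $H_{ab}$ therefore vanishes at all such $\lambda$. These points are Zariski
dense, because $m_0,\dots,m_n,\lambda_N,d_0$ are coordinates on $\Z^{N+2}$ and
$q$ is not a root of unity. Hence all $H_{ab}=0$, contradicting $x_\nu\ne0$.
\qed

\end{document}
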